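# Positivity of supercritical LYZ pairs from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sheng and Yau proved that the Schur forms of a supercritical Leung–Yau–Zaslow (LYZ) pair are strongly positive. We give a direct proof: each coefficient of a Schur form is the trace of a matrix whose diagonal entries are all nonnegative. The proof also gives strict positivity and applies to subsolutions. We then give shorter proofs of their two companion results, on Hodge–Riemann relations and on the pliant cone.

## 1. Statements and prior work

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n\ge2$, and let $\alpha$ be a closed real $(1,1)$-form. At a point, write
$$\omega=\sum_{j=1}^n\omega_j,\qquad \alpha=\sum_{j=1}^n\lambda_j\omega_j,\qquad \omega_j=i\,dz^j\wedge d\bar z^j,\qquad \lambda_j=\cot\phi_j,$$
with $0<\phi_j<\pi$. The pair $(\alpha,\omega)$ is a *supercritical LYZ pair* if $\sum\phi_j$ is a constant $\theta\in(0,\pi)$. Put $r=n-1$. The *root forms* are
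$$D_j=\alpha-q_j\omega,\qquad q_j=\cot\frac{\theta+j\pi}{r},\qquad 0\le j<r.$$
Write $c_k$ for their $k$-th elementary symmetric polynomial. For $J\subset[n]=\{1,\dots,n\}$, put $\omega_J=\bigwedge_{j\in J}\omega_j$.

The main theorem is the following.

**Theorem A.** *Let $(\alpha,\omega)$ be a supercritical LYZ pair. Let $\nu$ be a partition of $m$ with at most $n-1$ parts, where $1\le m\le n$. Then at every point*
$$s_\nu(D_0,\dots,D_{n-2})=\sum_{|J|=m}C_J\,\omega_J\qquad\text{with all } C_J>0.$$
*In particular, this Schur form is strongly positive.*

For the Chern forms $c_k$, this follows from Collins–Jacob–Yau [CJY, Lemma 8.2]. The general case, with $C_J\ge0$, is due to Liu–Sheng–Yau [LSY, Theorem 2.10]. To my knowledge theirs is the only previous proof. It has four stages:

1. the case of equal angles, by an immanant expansion and Schur's immanant inequality;
2. a derivative formula for Schur polynomials;
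3. an inequality for averaging two angles;
4. an induction on the degree, with repeated averaging.

**What is new.** Section 2 replaces these four stages by one lemma about traces and one comparison of columns. We keep the matrix $M$ of [LSY], but add an arbitrary diagonal matrix to it, where they add only scalars. Supercriticality then becomes positive definiteness, and unequal angles need no separate treatment.

The companion results of [LSY] are stated and proved below as Theorems B and C.

- **Hodge–Riemann relations (Section 3).** The same determinant replaces the trigonometric case analysis of [LSY, Lemma 3.1], which follows Yuan [Y]; see also [FYZZ]. The passage to cohomology is a shortened form of the method of Dinh–Nguyên [DN].
- **Pliant cone (Section 4).** Here we keep the strategy and the example of [LSY]. We replace their appeal to [PRT] by the classical Hodge index theorem, and shorten their limit argument.

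No lemma of [LSY] is assumed.

## 2. Proof of Theorem A

### The determinant

Let $M_k$ be the $k\times k$ Hermitian matrix with entries $-\cot\theta$ on the diagonal, $-\cot\theta+i$ below it, and $-\cot\theta-i$ above it. For $x\in\mathbb R^k$, put
$$B(x)=M_k+\operatorname{diag}(x_1,\dots,x_k).$$

**Lemma 1.** *If $x_a=\cot\psi_a$ with $0<\psi_a<\pi$, then*
$$\det B(x)=\operatorname{Re}\prod_a(x_a+i)-\cot\theta\,\operatorname{Im}\prod_a(x_a+i)=\frac{\sin(\theta-\sum\psi_a)}{\sin\theta\,\prod\sin\psi_a}.\tag{1}$$
*Hence $B(x)$ is positive definite if $\sum\psi_a<\theta$, and positive semidefinite if $\sum\psi_a=\theta$.*

*Proof.* Add $t+\cot\theta$ to every entry. This is a rank-one perturbation, so the determinant is affine in $t$. At $t=\pm i$ the matrix is triangular, with determinant $\prod(x_a\pm i)$. So the determinant is $\operatorname{Re}\prod(x_a+i)+t\operatorname{Im}\prod(x_a+i)$. Setting $t=-\cot\theta$ and using $x_a+i=e^{i\psi_a}/\sin\psi_a$ gives (1). Every principal submatrix of $B(x)$ has the same form, so (1) gives the signs of all principal minors. ∎

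Put $M=M_r$. By (1), $\det(M+q_j)=0$. So the eigenvalues of $M$ are the $r$ distinct numbers $-q_j$.

### The coefficient is a trace

The space $(\mathbb C^r)^{\otimes m}$ has an orthonormal basis $e_g=e_{g_1}\otimes\dots\otimes e_{g_m}$, indexed by words $g\in[r]^m$. The symmetric group $S_m$ permutes the tensor factors. Let $\chi^\nu$ be its irreducible character indexed by $\nu$, and put
$$\Pi=\sum_{\sigma\in S_m}\chi^\nu(\sigma)\,\sigma .$$
This is a positive multiple of the orthogonal projection onto the $\nu$-isotypic component. Thus $\Pi$ is positive semidefinite and commutes with $S_m$.

For an $r\times r$ matrix $A$, the trace of $\sigma A^{\otimes m}$ is the product of $\operatorname{tr}A^l$ over the cycle lengths $l$ of $\sigma$. Frobenius's expansion of $s_\nu$ in power sums [M, I.7] therefore reads
$$m!\,s_\nu(\text{eigenvalues of }A)=\operatorname{tr}(\Pi A^{\otimes m}).\tag{2}$$

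Take $A=x+yM$, whose eigenvalues are $x-q_jy$. Then (2) is a polynomial identity in $x,y$, so we may substitute the commuting forms $x=\alpha$ and $y=\omega$. This gives $A=\sum_j\omega_j(M+\lambda_j)$.

After relabelling, it suffices to treat $J=[m]$. The coefficient of $\omega_{[m]}$ on the right of (2) is a sum of $m!$ terms. They are equal because $\Pi$ commutes with $S_m$. Hence
$$C_{[m]}=\operatorname{tr}(\Pi T),\qquad T=(M+\lambda_1)\otimes\dots\otimes(M+\lambda_m).\tag{3}$$

### The diagonal entries

**Lemma 2.** *Let $B$ be a positive semidefinite $r\times r$ matrix, and let $d_1,\dots,d_m\ge0$. Put $T'=(B+d_1)\otimes\dots\otimes(B+d_m)$. Then for every word $g$,*
$$(\Pi T')_{gg}\ \ge\ d_1\cdots d_m\,\Pi_{gg}\ \ge\ 0 .$$

*Proof.* Expand $T'=\sum_{I\subset[m]}\big(\prod_{j\notin I}d_j\big)B_I$. Here $B_I$ acts by $B$ on the factors in $I$ and by the identity on the others, so it is positive semidefinite. The term $I=\varnothing$ gives the stated bound. It therefore suffices to show $(\Pi B_I)_{gg}\ge0$ for every $I$.

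Let $O$ be the orbit of $g$ under permutations of the positions in $I$. These permutations commute with $\Pi B_I$, so $(\Pi B_I)_{hh}$ is the same for all $h\in O$.

A product $\Pi_{hk}(B_I)_{kh}$ vanishes unless $k$ is a rearrangement of $h$ and agrees with $h$ outside $I$. For $h\in O$, this forces $k\in O$. Therefore
$$|O|\,(\Pi B_I)_{gg}=\sum_{h,k\in O}\Pi_{hk}(B_I)_{kh}.$$
The right side is the trace of the product of the principal submatrices of $\Pi$ and $B_I$ indexed by $O$. Both are positive semidefinite, so it is nonnegative. ∎

The matrices $M+\lambda_j$ need not be semidefinite. However, $(\Pi T)_{gg}$ involves only one column of each of them, and we are free to change the other columns.

*Proof of Theorem A.* Fix a word $g$. For each letter $a$ occurring in $g$, let $\iota(a)$ be a position $j$ that minimizes $\lambda_j$ subject to $g_j=a$. Extend $\iota$ to an injection $[r]\to[n]$. Since $r<n$, we have $\sum_a\phi_{\iota(a)}<\theta$. By Lemma 1, the matrix
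$$B=M+\operatorname{diag}(\lambda_{\iota(1)},\dots,\lambda_{\iota(r)})-\varepsilon$$
is positive definite for small $\varepsilon>0$. There are finitely many words, so one $\varepsilon$ serves for all of them.

Put $d_j=\lambda_j-\lambda_{\iota(g_j)}+\varepsilon$, so that $d_j\ge\varepsilon$. Then
$$(M+\lambda_j)\,e_{g_j}=(B+d_j)\,e_{g_j}\qquad(1\le j\le m).$$
Thus $Te_g=T'e_g$, and Lemma 2 gives $(\Pi T)_{gg}\ge\varepsilon^m\Pi_{gg}$. Summing over $g$ and using (2) and (3), we obtain
$$C_{[m]}\ge\varepsilon^m\operatorname{tr}\Pi=\varepsilon^m\,m!\,s_\nu(1,\dots,1)>0 .$$
The last inequality holds because $\nu$ has at most $r$ parts. ∎

**Remark.** We used only that any $n-1$ of the angles have sum less than $\theta$. This is the subsolution condition of [CJY], so Theorem A holds for subsolutions as well.

## 3. Hodge–Riemann relations

Fix a supercritical LYZ pair. Let $1\le p+q\le n$, and put $k=n-p-q$ and $\epsilon_{p,q}=i^{p-q}(-1)^{(p+q)(p+q-1)/2}$. On $H^{p,q}(X)$ define
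$$Q(a,b)=\epsilon_{p,q}\int_Xa\,\bar b\,[c_k].$$

**Theorem B** ([LSY, Theorem 3.4]). *Suppose $\min(p,q)\le1$.*

1. *Multiplication by $[c_k]$ is an isomorphism $H^{p,q}\to H^{n-q,n-p}$.*
2. *The form $Q$ is positive definite on $\mathcal P=\ker[c_{k+1}]\subset H^{p,q}$.*
3. *There is a $Q$-orthogonal decomposition $H^{p,q}=\mathcal P\oplus\mathsf LH^{p-1,q-1}$, where $\mathsf L=[c_k]^{-1}[c_{k+1}]$.*

Put $P_l=\operatorname{Re}(\alpha+i\omega)^l-\cot\theta\operatorname{Im}(\alpha+i\omega)^l$ and $\Delta_J=\det B((\lambda_j)_{j\in J})$, with $\Delta_\varnothing=1$. The form $c_l$ is the sum of the principal $l\times l$ minors of $\alpha+\omega M$. So (1) gives
$$c_l=\binom rlP_l,\qquad \Omega_l:=\frac{P_l}{l!}=\sum_{|J|=l}\Delta_J\,\omega_J,\qquad \Delta_J>0\ \text{ for }|J|<n .$$
For $l<n$ we may therefore work with $\Omega_l$ in place of $c_l$.

**Lemma 3.** *Let $S\subset[n]$ have $s\ge2$ elements. The Hermitian form $h(b)=\sum_{j\ne l}\Delta_{S\setminus\{j,l\}}b_j\bar b_l$ on $\mathbb C^S$ is negative definite on each of the hyperplanes*
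$$\sum_j\Delta_{S\setminus\{j\}}b_j=0\qquad\text{and}\qquad\sum_{j\ne l}\Delta_{S\setminus\{j,l\}}b_j=0 .$$

*Proof.* All coefficients are real, so we may take $b$ real and nonzero. Put $B=B((\lambda_j)_{j\in S})$. If $b$ lies on the first hyperplane, then
$$\det(B+t\operatorname{diag}b)=\Delta_S+\tfrac12h(b)\,t^2+O(t^3).$$
By Lemma 1, $B$ is positive semidefinite and its proper principal submatrices are definite. Choose an invertible $U$ with $U^*BU=\operatorname{diag}(1,\dots,1,\tau)$, where $\tau\in\{0,1\}$. Put $Z=U^*(\operatorname{diag}b)U$. Then $\det(U^*BU+tZ)$ has no linear term, and its quadratic coefficient has the sign of $h(b)$.

If $\tau=1$, then $\operatorname{tr}Z=0$, and the quadratic coefficient is $-\frac12\operatorname{tr}Z^2<0$.

If $\tau=0$, then $Z_{ss}=0$, and the quadratic coefficient is $-\sum_{a<s}|Z_{as}|^2$. The last column of $U$ lies in $\ker B$. It has no zero entry, because the proper principal submatrices of $B$ are definite. So the last column of $Z$ is nonzero, and again $h(b)<0$.

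Finally, $h(1,\dots,1)>0$, so $h$ has signature $(1,s-1)$. The second hyperplane is the $h$-orthogonal complement of $(1,\dots,1)$, so $h$ is negative definite on it too. ∎

For a $(p,q)$-form $u$ at a point, define $\rho(u)$ by
$$\rho(u)\,\omega_{[n]}=\epsilon_{p,q}\,u\wedge\bar u\wedge\Omega_k .$$
By conjugation we may assume $q\le p$.

If $q=0$, then $\rho(\sum u_I\,dz^I)=\sum\Delta_{I^c}|u_I|^2$. So $Q$ is positive definite on all of $H^{p,0}=\mathcal P$, and Theorem B follows.

Now let $q=1$, and let $\Psi$ be either $\Omega_{k+1}$ or $\omega\wedge\Omega_k$. We claim that
$$u\ne0,\quad\Psi\wedge u=0\quad\Longrightarrow\quad\rho(u)>0.\tag{4}$$
The torus that rescales the $dz^j$ by unit complex numbers fixes $\alpha$ and $\omega$. So it suffices to check (4) on each of its weight spaces. There are two kinds.

- The line spanned by $u=dz^I\wedge d\bar z^j$, where $j\notin I$. Here $\rho(u)=\Delta_{(I\cup\{j\})^c}>0$.
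- The space of forms $u=dz^J\wedge\sum_{j\in S}b_j\omega_j$, where $|J|=p-1$ and $S=J^c$. Here $\rho(u)=-h(b)$. The two choices of $\Psi$ cut out the two hyperplanes of Lemma 3.

This proves (4).

**Lemma 4.** *If $0\ne a\in H^{p,q}(X)$ and $[\Psi]a=0$, then $Q(a,a)>0$.*

*Proof.* **Step 1: an exact $(p,q)$-current $w$ with $\Psi\wedge w=0$ is zero.** The current $w$ is killed by the operator $u\mapsto(\partial u,\bar\partial u,\nabla(\Psi\wedge u))$, where $\nabla$ is any connection. This operator has injective symbol. Indeed, suppose $\xi\wedge u=\bar\xi\wedge u=0$ and $\Psi\wedge u=0$, for a nonzero $(1,0)$-covector $\xi$. Then $\xi$ divides both $u$ and $\bar u$, so $\rho(u)=0$, and $u=0$ by (4).

By elliptic regularity, $w$ is smooth. Stokes' theorem gives $\int\rho(w)\,\omega_{[n]}=0$, so $w=0$ by (4).

**Step 2: approximation.** Let $f$ be the harmonic representative of $a$. By the $\partial\bar\partial$-lemma, $\Psi\wedge f=\partial\bar\partial\beta$ for a smooth form $\beta$.

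Every continuous functional on $L^2$ forms of this bidegree is $\eta\mapsto\int\eta\wedge\bar\gamma$, for some $L^2$ form $\gamma$ of bidegree $(p-1,q-1)$. Suppose it kills $\Psi\wedge\partial\bar\partial v$ for all smooth $(p-1,q-1)$-forms $v$. Then $\Psi\wedge\partial\bar\partial\gamma=0$. Step 1 gives $\partial\bar\partial\gamma=0$, so the functional also kills $\partial\bar\partial\beta$.

By Hahn–Banach, $a$ therefore has smooth representatives $u_j=f-\partial\bar\partial v_j$ with $\|\Psi\wedge u_j\|_{L^2}\to0$.

**Step 3: integration.** By (4) and compactness of the unit sphere bundle, there is $C>0$ such that $\rho(u)+C|\Psi\wedge u|^2\ge|u|^2/C$ everywhere. Apply this to $u_j$ and integrate. The integral of $\rho(u_j)$ is a fixed positive multiple of $Q(a,a)$. Also $\|u_j\|_{L^2}\ge\|f\|_{L^2}>0$, since $f$ is harmonic. Letting $j\to\infty$ gives $Q(a,a)>0$. ∎

*Proof of Theorem B.* Lemma 4 with $\Psi=\Omega_{k+1}$ is part 2.

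If $[c_k]a=0$, then $Q(a,a)=0$, so Lemma 4 with $\Psi=\omega\wedge\Omega_k$ gives $a=0$. Since $h^{p,q}=h^{n-q,n-p}$, this proves part 1. In particular $Q$ is nondegenerate.

By Poincaré duality, $(\operatorname{im}\mathsf L)^\perp=\mathcal P$, so $\operatorname{im}\mathsf L=\mathcal P^\perp$. This is a complement to $\mathcal P$ by part 2, which proves part 3. ∎

## 4. The pliant cone

Let $X$ be a smooth projective threefold, and let $K$ be an ample divisor. Numerical and homological equivalence agree for curves, so we regard the space $N^2(X)_{\mathbb R}$ of curve classes as a subspace of $H^{2,2}(X,\mathbb R)$. We use four closed convex cones:

- $S^2\mathrm{Nef}^1$, generated by products of two nef divisor classes;
- $\mathrm{PL}^2$, generated by degree-two products of Schur classes of globally generated bundles [FL];
- $C^2_{\rm LYZ}$, generated by degree-two products of Schur classes of supercritical LYZ pairs;
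- $\mathrm{Nef}^2$, the curve classes that are nonnegative on all surfaces.

**Theorem C** ([LSY, Theorems 2.20 and 2.25]). *We have*
$$S^2\mathrm{Nef}^1\subset\mathrm{PL}^2\subset C^2_{\rm LYZ}\cap N^2(X)_{\mathbb R}\subset\mathrm{Nef}^2 .$$
*The middle inclusion is strict on the Fujino–Sato threefold.*

The first inclusion is immediate, and the last follows from Theorem A. Like [LSY], we use two published theorems.

- **Chu–Lee–Takahashi** [CLT, Corollary 1.5]. Take a real $(1,1)$-class $[\alpha]$, a Kähler class $[\omega]$ and $\theta\in(0,\pi)$. Suppose that $\int_XP_3=0$, that $[P_2]$ is positive on every surface, and that $[P_1]$ is positive on every curve. Then these classes contain a supercritical LYZ pair of phase $\theta$.
- **Bogomolov** [HL, Theorem 7.3.1]. A rank-two torsion-free sheaf with $K(c_1^2-4c_2)>0$ is not slope semistable with respect to $K$.

### The middle inclusion

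The following construction is from [LSY].

**Lemma 5.** *Let $H,A$ be real divisor classes with $H$ ample. If $HA^2>0$ and $HA$ is positive on every surface, then $HA\in C^2_{\rm LYZ}$.*

*Proof.* Replace $A$ by a small positive multiple. Then $\kappa=(H+A)/2$ and $\eta=(H-A)/2$ are ample. The two numbers $2\eta^3\pm(\kappa^3-3\kappa\eta^2)$ equal $A^2(3H-A)/2$ and $H^2(H-3A)/2$, so both are positive. Hence $\kappa^3-3\kappa\eta^2=2\eta^3\cos\theta$ for some $\theta\in(0,\pi)$.

Put $[\alpha]+i[\omega]=\kappa+e^{i\theta}\eta$. Then
$$[P_1]=\kappa,\qquad[P_2]=\kappa^2-\eta^2=HA,\qquad[P_3]=\kappa^3-3\kappa\eta^2-2\eta^3\cos\theta=0 .$$
By [CLT], $HA$ is the class $[c_2]$ of a supercritical pair. ∎

Let $E$ be globally generated. Write it as a quotient of a trivial bundle of larger rank, and let $E'$ be the dual of the kernel. Then $E'$ is globally generated, $c_1(E')=c_1(E)$, and $c_2(E')=c_1(E)^2-c_2(E)$. Also $c_1(E)c_1(F)=c_2(\det E\oplus\det F)$. So the classes $c_2(E)$ generate $\mathrm{PL}^2$.

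Let $e=\operatorname{rk}E'$, and let $\pi:\mathbb P(E')\to X$ be the bundle of rank-one quotients. For $\varepsilon>0$, the class $\zeta=c_1(\mathcal O(1))+\varepsilon\pi^*K$ is ample. Put
$$H=\pi_*\zeta^e=c_1(E)+e\varepsilon K,\qquad\Gamma=\pi_*\zeta^{e+1}.$$
Then $H$ is ample, $\Gamma$ is positive on every surface, and $\Gamma\to c_1(E')^2-c_2(E')=c_2(E)$ as $\varepsilon\to0$. For divisor classes $A\ne0$, the Hodge index theorem on $\mathbb P(E')$ gives
$$A\Gamma=0\quad\Longrightarrow\quad A^2H<0.\tag{5}$$

The form $(A,A')\mapsto HAA'$ is nondegenerate, so $\Gamma=HA_0$ for some divisor class $A_0$. This form has a positive direction, and by (5) it is negative definite on $A_0^\perp$. Hence $HA_0^2>0$. Lemma 5 gives $\Gamma\in C^2_{\rm LYZ}$. Letting $\varepsilon\to0$ proves the inclusion.

### Strictness

The smooth projective toric threefold of [FS, Example 4.2] has rays $v_1,\dots,v_8$ given by
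$$(1,0,0),\ (0,1,0),\ (0,0,1),\ (-1,-1,-1),\ (1,-1,-2),\ (1,0,-1),\ (0,-1,-2),\ (0,0,-1).$$
Its maximal cones are $123,126,134,145,156,234,248,256,258,457,478,578$. Let $Y_j$ be the divisor of $v_j$. The following data are routine computations from the fan, and agree with [LSY, Appendix A].

The basis $Y_1,Y_5,Y_6,Y_7,Y_8$ generates the effective cone. In this basis, the nef cone is generated by
$$(1,3,2,2,1),\quad(3,6,4,4,2),\quad(6,12,9,8,4),\quad N=(2,4,3,2,1),\quad(4,8,6,5,2).$$
Let $K$ be the sum of these five classes, and put $G=(5,7,5,2,-2)$. The intersection numbers are:

| | $Y_1$ | $Y_5$ | $Y_6$ | $Y_7$ | $Y_8$ |
|---|---|---|---|---|---|
| $N^2$ | 2 | 0 | 0 | 1 | 0 |
| $NG$ | 2 | 0 | 0 | 1 | 6 |
| $KG$ | 19 | 12 | 2 | 1 | 19 |
| $G^2$ | −9 | −20 | 4 | 1 | 84 |

Thus $G^2$ takes the values $25,41,86,0,1$ on the nef generators. Lemma 5 applies to $H=N+\varepsilon K$ and $A=G$. Letting $\varepsilon\to0$ gives $NG\in C^2_{\rm LYZ}$.

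Suppose that $NG\in\mathrm{PL}^2$. Fix norms on divisor and curve classes. Since $G\cdot NG=0$, the closed convex cone $\{\gamma:G\gamma\ge|\gamma|/j\}$ omits $NG$ for every $j\ge1$. So it omits $c_2(E_j)$ for some globally generated $E_j$.

From now on write $c_1,c_2$ for the Chern classes of $E_j$. We have $c_2\ne0$. Since $c_2$ and $c_1^2-c_2$ are nef, also $c_1\ne0$. Along a subsequence,
$$c_1/|c_1|\to H,\qquad c_2/|c_2|\to\Gamma,\qquad G\Gamma\le0,$$
where $H$ and $\Gamma$ are nonzero and nef.

**Step 1: $c_2$ is small.** The coordinates of $N$ and $G$ show that $N\Gamma>0$ and $Y_8\Gamma>0$. Choose $t\ge0$ with $(G+tN)\Gamma=0$. The non-strict form of (5) passes to limits in which the curve class is nonzero, because the hyperplanes $\Gamma^\perp$ converge. Hence
$$0\ge(G+tN)^2H\ge G^2H .$$
So $H$ is a positive multiple of $N$. Then $Y_8c_2\le Y_8c_1^2=o(|c_1|^2)$. Since $Y_8\Gamma>0$, we get $|c_2|=o(|c_1|^2)$. As $KH^2>0$, it follows that $K(c_1^2-4c_2)>0$ for large $j$.

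**Step 2: destabilize.** Take the quotient of $E_j$ by $\operatorname{rk}E_j-2$ general sections. These sections are independent outside a finite set. So the quotient is a globally generated reflexive sheaf of rank two, with the same $c_1$ and $c_2$. By Bogomolov's theorem it has a quotient $I_Z(R)$, with $\operatorname{codim}Z\ge2$, such that
$$K^2(c_1-2R)>0,\qquad c_2=(c_1-R)R+[Z].\tag{6}$$
Here $[Z]$ is the one-dimensional cycle of $Z$.

The sheaf $I_Z(R)$ is globally generated. So $R$ is effective and its linear system has no fixed component. Intersecting two general sections shows that $R^2-[Z]$ is effective. Therefore $c_2=c_1R+O(|R|^2)$, and in particular $R\ne0$.

**Step 3: $R$ is small.** By (6), $R/|c_1|$ is bounded. Let $R_0$ be a limit point. For the Lorentzian form $(x,y)\mapsto Kxy$, the class $R_0$ lies in the closed positive cone. Step 1 and (6) give
$$K(H-R_0)R_0\le0,\qquad K^2(H-2R_0)\ge0 .$$
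Hence $K(H-2R_0)^2\ge KH^2>0$, so $H-2R_0$ lies in the open positive cone. But $K(H-2R_0)R_0\le0$, which forces $R_0=0$. Thus $|R|=o(|c_1|)$.

**Step 4: contradiction.** Pass to a subsequence with $R/|R|\to R_1$, a nonzero effective class. By Steps 2 and 3, $c_2/(|c_1||R|)\to HR_1$. So $NR_1$ is a nonnegative multiple of $\Gamma$, and the table gives
$$N^2R_1\le NGR_1\le0 .$$
On the other hand, $N-\delta K$ is effective for small $\delta>0$. Since $R$ has no fixed component, $R(N-\delta K)$ is an effective curve class. Intersecting with the ample class $N+\delta K$ and passing to the limit gives $N^2R_1\ge\delta^2K^2R_1>0$.

This contradiction shows that $NG\in C^2_{\rm LYZ}\setminus\mathrm{PL}^2$. ∎
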